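\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\GS{\mathcal{GSV}}
\def\MBV{\mathcal{MBV}}

\begin{document}
\title[Finite matroid-based valuations: a short proof]{\bf A Short Proof that the Finite Matroid-Based Valuation Conjecture Holds Exactly up to Three Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran proved that weighted ranks of matroids on subsets of $[n]$ generate all gross substitutes valuations on $n$ items, under merging and endowment, if and only if $n \leq 3$. We give a short and elementary proof. For $n \leq 3$, one formula replaces the enumeration of regular subdivisions of the cube: the valuation is a merge of unit demand agents, the $t$-th of whom values each item at the least it can add as the $t$-th item of a bundle. For $n \geq 4$, we check directly one of Tran's counter-examples, whose values are $0$, $2$ and $3$.
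\end{abstract}

\maketitle

\section{Introduction}
Gross substitutes valuations, introduced by Kelso and Crawford \cite{KC82}, are a standard model for preferences over indivisible goods, see \cite{PL17} for a survey. One would like to build all of them from simple pieces. Hatfield and Milgrom \cite{HM05} considered those built from unit demands by two operations, merging and endowment. Ostrovsky and Paes Leme \cite{OPL15} showed that unit demands do not suffice, and conjectured that weighted matroid ranks do. This is the matroid-based valuation (MBV) conjecture.

In its finite version, no auxiliary items are allowed. Write $\GS_n$ for the set of gross substitutes valuations with ground set contained in $[n]$. Write $\MBV_{n,n}$ for the closure, under merging and endowment, of the weighted ranks of matroids on subsets of $[n]$. The purpose of this note is to give a simpler proof of the main theorem of \cite{Tra19}.

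\begin{theorem}[Tran]\label{thm:main}
If $n \leq 3$, then $\MBV_{n,n} = \GS_n$. If $n \geq 4$, then $\MBV_{n,n} \subsetneq \GS_n$.
\end{theorem}

For $n \leq 3$, Tran lists the regular subdivisions that a gross substitutes valuation can induce, two of the square and eight of the cube, and gives a separate parametrization and weighted bipartite graph for each. Other descriptions of the valuations on at most four items are due to Hajek \cite{Haj08}, who splits them into polyhedral cones and compares these with merges of unit demands, and to Balkanski and Paes Leme \cite{BPL20}, who use sums of matroid ranks rather than merges. Our main point is that no classification is needed. Formula \eqref{eqn:weights} below decomposes every such valuation on at most three items, and a telescoping sum verifies it.

For $n \geq 4$, we use one of Tran's partition valuations. Our proof that it has no proper decomposition is a variant of the one in \cite{Tra19}. Similar reasoning was used earlier by Lehmann, Lehmann and Nisan \cite[\S 4.2]{LLN06} to show that merges of unit demands miss a gross substitutes valuation on four items. The simplification in this half is smaller. We check gross substitutability on the $n$ items themselves, instead of building an assignment valuation on a larger ground set, and we dispense with minimal generating sets.

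Husi\'c, Loho, Smith and V\'egh \cite{HLSV24} have since refuted the MBV conjecture even when auxiliary items are allowed. Their argument is much longer and their counter-examples have at least $32$ items, so it does not give Theorem~\ref{thm:main}.

\subsection*{Organization} Section \ref{sec:background} recalls the definitions and the exchange property. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:summary} explains why the threshold is four items.

\vskip12pt
\noindent \textbf{Notations.} We write $[n] = \{1,\dots,n\}$, $S+i = S \cup \{i\}$ and $S-i = S \setminus \{i\}$. The marginal value of an item $i \notin S$ is $v(i \mid S) = v(S+i) - v(S)$. Braces are often dropped, as in $v(i)$, $v(ij)$ and $v(i \mid j)$.

\section{Gross substitutes as an exchange property}\label{sec:background}
A \emph{valuation} with finite ground set $E$ is a nondecreasing function $v: 2^E \to \R_{\geq 0}$ with $v(\emptyset) = 0$. A set is \emph{demanded} at prices $p \in \R^E$ if it maximizes $v(S) - \sum_{i \in S} p_i$. The valuation is \emph{gross substitutes} if, whenever $S$ is demanded at $p$ and $p' \geq p$, some set demanded at $p'$ contains $\{i \in S: p'_i = p_i\}$. We work with the following standard equivalent definition, known as $M^\natural$-concavity. The polyhedral definition used in \cite{Tra19} is derived from it.

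\begin{theorem}[Fujishige and Yang \cite{FY03}]\label{thm:exchange}
A valuation $v$ on $E$ is gross substitutes if and only if for all $X,Y \subseteq E$ and $i \in X \setminus Y$, there is a set $J \subseteq Y \setminus X$ with $|J| \leq 1$ such that
\begin{equation}\label{eqn:exchange}
v(X) + v(Y) \leq v\big((X-i) \cup J\big) + v\big((Y+i) \setminus J\big).
\end{equation}
\end{theorem}

\begin{example}[Weighted ranks and unit demands]
A matroid on $E$ and a vector $w \in \R^E_{\geq 0}$ define the \emph{weighted rank}
$$ \rho^w(S) = \max\Big\{\sum_{i \in I} w_i : I \subseteq S \mbox{ is independent}\Big\}. $$
When the independent sets are the sets of size at most one, $\rho^w$ is the \emph{unit demand} with weights $w$.
\end{example}

\begin{definition}[Merging and endowment]
Let $u,u'$ be valuations with ground sets $E,E' \subseteq [n]$. Items outside a ground set are worthless: for $S \subseteq [n]$ we read $u(S)$ as $u(S \cap E)$, and likewise for $u'$. The \emph{merge} $u \ast u'$, and the \emph{endowment} $\partial^T u$ by a set $T \subseteq E$, are the valuations
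\begin{align*}
(u \ast u')(S) &= \max_{R \subseteq S} \big(u(R) + u'(S \setminus R)\big) && \mbox{with ground set } E \cup E', \\
\partial^T u(S) &= u(S \cup T) - u(T) && \mbox{with ground set } E \setminus T.
\end{align*}
\end{definition}

Weighted ranks are gross substitutes, and so are merges and endowments of gross substitutes valuations \cite{Mur03,LLN06,OPL15}. These classical facts give $\MBV_{n,n} \subseteq \GS_n$. Together with Theorem \ref{thm:exchange}, they are all that we quote.

We shall use two special cases of \eqref{eqn:exchange}. The first is submodularity, and the second is a form of the three-item inequality of \cite{RGP02}.

\begin{lemma}\label{lem:marginals}
Let $v$ be a gross substitutes valuation on $E$.
\begin{enumerate}
\item[(a)] If $i \in E$ and $S \subseteq T \subseteq E-i$, then $v(i \mid T) \leq v(i \mid S)$.
\item[(b)] If $i,j,k \in E$ are distinct, then $v(i \mid j) \leq v(i \mid k)$ or $v(j \mid i) \leq v(j \mid k)$.
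\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply \eqref{eqn:exchange} to $X = T+i$ and $Y = S$, where $J$ must be empty. For (b), apply it to $X = \{i,j\}$ and $Y = \{k\}$. The possibilities $J = \emptyset$ and $J = \{k\}$ give the first and the second inequality, respectively.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main} for $n \leq 3$}
Unit demands are weighted ranks, as is the valuation with empty ground set. So the following proposition gives $\GS_n \subseteq \MBV_{n,n}$ for $n \leq 3$.

\begin{proposition}\label{prop:three}
Let $v$ be a gross substitutes valuation on a set $E$ of $m$ items, $1 \leq m \leq 3$. For $t \in [m]$, let $u^t$ be the unit demand on $E$ with weights
\begin{equation}\label{eqn:weights}
w^t_i = \min\{v(i \mid P): P \subseteq E-i,\ |P| = t-1\}.
\end{equation}
Then $v = u^1 \ast \dots \ast u^m$.
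\end{proposition}
\begin{proof}
The weights are nonnegative because $v$ is nondecreasing. Let $u = u^1 \ast \dots \ast u^m$ and fix $S \subseteq E$. A unit demand counts at most one item, so $u(S)$ is the largest of the sums
$$ w^{t_1}_{i_1} + \dots + w^{t_s}_{i_s}, \quad \mbox{with } t_1 < \dots < t_s \mbox{ in } [m] \mbox{ and distinct } i_1,\dots,i_s \in S. $$
In any such sum $q \leq t_q$, so $\{i_1,\dots,i_{q-1}\}$ lies in a $(t_q-1)$-element subset of $E - i_q$. By Lemma \ref{lem:marginals}(a),
$$ \sum_{q=1}^s w^{t_q}_{i_q} \leq \sum_{q=1}^s v(i_q \mid \{i_1,\dots,i_{q-1}\}) = v(\{i_1,\dots,i_s\}) \leq v(S). $$
Hence $u(S) \leq v(S)$. For equality, it suffices to list all of $S$ as $i_1,\dots,i_s$ in such a way that
$$ w^t_{i_t} = v(i_t \mid \{i_1,\dots,i_{t-1}\}) \quad \mbox{for all } t \leq s. $$
For $t = 1$ and $t = m$ this holds in any order, since only one set $P$ competes in \eqref{eqn:weights}. This leaves $t = 2$ with $E = \{i_1,i_2,k\}$, where the requirement is $v(i_2 \mid i_1) \leq v(i_2 \mid k)$. By Lemma \ref{lem:marginals}(b), it holds after swapping $i_1$ and $i_2$ if necessary.
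\end{proof}

\subsection{The case $n \geq 4$}

\begin{definition}\label{defn:v}
Split $[n]$ into the two \emph{blocks} $\{1,2\}$ and $\{3,\dots,n\}$, and let $r(S)$ be the number of blocks that $S$ meets. For the rest of this section, $v$ is the valuation on $[n]$ given by
$$ v(\emptyset) = 0, \qquad v(S) = r(S) + 1 \quad \mbox{for } S \neq \emptyset. $$
\end{definition}

This is the partition valuation of \cite{Tra19} with $a = 2$ and $b = 3$. Raising a rank function by a constant on nonempty sets is a device that also appears in \cite[\S 5]{Tra19}, and it is an instance of Shioura's matroid rank sums \cite{Shi12}.

\begin{lemma}\label{lem:in.gs}
The valuation $v$ is gross substitutes.
\end{lemma}
\begin{proof}
Let $X,Y \subseteq [n]$ and $i \in X \setminus Y$. The function $r$ is the rank of a partition matroid, so it satisfies \eqref{eqn:exchange} for some $J$. If $|X| \geq 2$, both sets on the right of \eqref{eqn:exchange} are nonempty. Passing from $r$ to $v$ then adds $2$ to the right side and at most $2$ to the left, so the same $J$ works for $v$.

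Now let $X = \{i\}$. If $Y = \emptyset$, take $J = \emptyset$. Otherwise take $J = \{j\}$ with $j \in Y$, chosen in the block of $i$ if possible. Then $v(j) = v(i)$, and $(Y+i)-j$ meets at least as many blocks as $Y$, so \eqref{eqn:exchange} holds.
\end{proof}

\begin{lemma}\label{lem:irr}
If $v = u \ast u'$ with $u,u' \in \GS_n$, then $u = v$ or $u' = v$.
\end{lemma}
\begin{proof}
Suppose that neither $u$ nor $u'$ is identically zero. By Lemma \ref{lem:marginals}(a), $u(S) \leq \sum_{i \in S} u(i)$ for all $S$, so $u(i) > 0$ for some $i$. Let $j$ be another item in the block of $i$. From $u(i) + u'(j) \leq v(ij) = 2$ we get $u'(j) < 2$. Since $\max(u(j),u'(j)) = v(j) = 2$, this forces $u(j) = 2$. By symmetry, $u'(k) = 2$ for some item $k$, and $k \neq j$ because $u'(j) < 2$. Then $v(jk) \geq u(j) + u'(k) = 4$, which is impossible as $v \leq 3$.

So one factor, say $u'$, is zero, and $u(S) = v(S)$ for all $S \subseteq [n]$. In particular $u$ is positive on every item, so its ground set is all of $[n]$.
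\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n \geq 4$]
Consider the set $\GS_n \setminus \{v\}$, which is a proper subset of $\GS_n$ by Lemma \ref{lem:in.gs}. It contains all weighted ranks on subsets of $[n]$: if $\rho^w(1) = \rho^w(3) = 2$, then $w_1 = w_3 = 2$ and $\rho^w(\{1,3\})$ is even, whereas $v(\{1,3\}) = 3$. It is closed under merging by Lemma \ref{lem:irr}. It is closed under endowment, because $\partial^\emptyset u = u$ and any other endowment has fewer than $n$ items. Therefore it contains $\MBV_{n,n}$.
\end{proof}

\section{Summary and Open Questions}\label{sec:summary}
The proof shows what changes at four items. Formula \eqref{eqn:weights} recovers the value of a pair $\{i,j\}$ as soon as one of its two items is hurt by the other at least as much as by any item outside the pair. Lemma \ref{lem:marginals}(b) says that a single outside item cannot spoil this for both $i$ and $j$. Two outside items can. For the pair $\{1,3\}$ in Definition \ref{defn:v}, item $2$ makes item $1$ worthless, and item $4$ does the same to item $3$.

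When auxiliary items are allowed, the last step of our proof no longer applies, since an endowment can then have ground set $[n]$. By Theorem \ref{thm:main} and \cite{HLSV24}, the least number of items on which the unrestricted MBV conjecture fails lies between $4$ and $32$. What is this number, and does the unrestricted conjecture have a comparably short refutation?

\end{document}
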